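# Freezing of random non-crossing plane configurations: An entropy approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We put independent random weights on the diagonals of a convex $n$-gon and sample a triangulation, or a dissection, from the associated Gibbs measure. Without weights, the scaling limit is Aldous' Brownian triangulation, and two independent samples have a negligible part of their length in common. We prove that the configuration freezes at low temperature: two independent samples share all but an arbitrarily small fraction of their expected length, uniformly in $n$. This establishes, for these two models, the locking of replicas predicted in physics for planar folding with quenched disorder. The result holds for a large class of weights, including Gaussian and uniform ones. The proof rests on a bound for the conditional entropy of the diagonals that cross a fixed chord.

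*AMS subject classifications.* Primary 60K35, 82B44; secondary 60C05, 05C10.

## Introduction

Let $P_n$ be the regular $n$-gon inscribed in the unit circle. A *dissection* of $P_n$ is a set of pairwise non-crossing diagonals, and a *triangulation* is a maximal dissection. Aldous [2] proved that a uniform triangulation converges to a random closed subset of the disk, the Brownian triangulation. Curien and Kortchemski [8] obtained the same limit for uniform dissections and for several other non-crossing configurations. They also showed that the number of diagonals of a uniform dissection that cross a fixed chord, divided by $\sqrt n$, converges to a multiple of a marginal of the Brownian excursion. These results and their extensions (see e.g. [7]) rely on an underlying Galton–Watson tree.

We study what becomes of this picture in a random environment, where no such tree is available. Every diagonal $e$ receives an independent random weight $\omega_e$. A triangulation or dissection $T$ is then drawn with probability
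$$\pi(T)=\frac1Z\exp\Big(\beta\sum_{e\in T}\omega_e\Big),$$
where $\beta\ge0$ is the inverse temperature.

For non-crossing pairings, this construction is the standard model of a random RNA molecule, and it has been much studied in physics [11, 14, 5, 12]. Two phases are expected. In the *molten* phase the large-scale geometry is Brownian. In the *glass* phase, at low temperature, two independent samples in the same environment, called *replicas*, should have their long chords in common. In terms of the span $|e|$ of a chord, one writes
$$\mathbb E[\pi(e\in T)]\approx|e|^{-\rho},\qquad \mathbb E[\pi(e\in T)^2]\approx |e|^{-\theta}.$$
Without disorder, $\theta=2\rho=3$. Lässig and Wiese [13] predicted that $\theta=\rho$ throughout the glass phase, a property they call *locking*; see also [9, 3]. Bundschuh and Hwa [5] had used rare favourable regions to argue that the molten description fails at low temperature, but their argument does not bound the overlap of two replicas. We know of no proof of locking for a model of this kind.

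The difficulty is that the question concerns a sparse set of chords. Two replicas share a positive proportion of their short diagonals even when $\beta=0$. Long diagonals are too few to be seen in the free energy per vertex, and each of them is selected among about $n^2$ candidates. For all one knows a priori, they could hesitate between many positions at every fixed temperature.

We prove locking for triangulations and dissections. Write $\|A\|$ for the total Euclidean length of a set $A$ of diagonals, and let $T,T'$ be two replicas. When $\beta=0$, the mean of $\|T\|$ is of order $\sqrt n$, while that of $\|T\cap T'\|$ is bounded. Theorem 1.1 states that, in contrast,
$$\mathbb E\,\|T\setminus T'\|\le\eta(\beta)\,\big(1+\mathbb E\,\|T\|\big)\quad\text{for all }n,\qquad\text{where }\eta(\beta)\xrightarrow[\beta\to\infty]{}0 .$$
For Gaussian weights one can take $\eta(\beta)=C/\beta$. When the weights are unbounded above, Theorem 1.2 gives a statement about typical environments: with probability close to one, the replicas share almost all the diagonals that separate two given sides of $P_n$. We deduce that the Brownian limit of [8] for the number of such diagonals fails at low temperature, whatever the normalization. For triangulations, we also deduce that $\theta=\rho$ whenever these exponents exist.

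The passage from a bound on the energy to a bound on the overlap is familiar for directed polymers and other Gaussian systems [6, 4]. There the energy bound is elementary. Here it is the main point, and it follows from an entropy estimate (Theorem 2.1). As in the cavity method [1], we compare the polygon with one that has new vertices. If the diagonals crossing a fixed chord carried much entropy, we could choose them so that their endpoints are joined to many new vertices by heavy diagonals. The new vertices would then raise the free energy more than translation invariance allows.

The proof uses that a vertex may have large degree, so it does not cover pairings. We make no claim about small positive $\beta$.

Section 1 contains the statements and the estimates on replacing a group of vertices. The entropy bound is proved in Section 2. In Section 3 we deduce the freezing theorems and give applications.

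## 1. Non-crossing configurations with random weights

### 1.1 The model and the freezing theorems

We fix one of the two models, and call its elements *configurations*. Let $(\omega_e)$ be independent copies of a random variable $\omega$, indexed by all pairs of integers. We assume that
$$\omega\text{ has no atoms},\qquad \mathbb P(\omega>0)>0,\qquad \mathbb E[e^{\lambda|\omega|}]<\infty\ \text{ for all }\lambda>0 .$$
Let $\omega^*\in(0,\infty]$ be the essential supremum of $\omega$, and put $\omega(A)=\sum_{e\in A}\omega_e$.

Throughout, $n\ge20$, and the vertices of $P_n$ are labelled $1,\dots,n$ in cyclic order. The *span* $|e|\le n/2$ of a diagonal is the cyclic distance between its endpoints. Its Euclidean length lies between $4|e|/n$ and $7|e|/n$. We abbreviate $\pi(e\in T)$ to $\pi(e)$, and write $\pi[\cdot]$ for Gibbs averages. The symbols $\mathbb P$ and $\mathbb E$ refer to both the weights and the replicas.

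**Theorem 1.1.** *There is a function $\eta$, with $\eta(\beta)\to0$ as $\beta\to\infty$, such that for every $n$*
$$\mathbb E\,\|T\setminus T'\|\le\eta(\beta)\,\big(1+\mathbb E\,\|T\|\big).$$
*If $\omega$ is standard Gaussian, one can take $\eta(\beta)=C/\beta$.*

Given two sides of $P_n$, the *corridor* $\Gamma$ is the set of diagonals of $T$ that separate them. We set $H=\#\Gamma$. Up to an additive constant, $H$ is the distance between the two sides in the dual tree.

**Theorem 1.2.** *Assume that $\omega^*=\infty$. There is a function $\eta$, with $\eta(\beta)\to0$ as $\beta\to\infty$, such that for every $n$ and every pair of sides*
$$\mathbb E\left[\frac{\#(\Gamma\setminus T')}{1+H}\right]\le\eta(\beta).$$

When $\beta=0$, the enumeration formulas of [10] show that $\pi(e)$ is of order $|e|^{-3/2}$, which gives the orders of magnitude quoted in the Introduction.

From now on $\beta\ge1$. Constants denoted by $C$ may depend on the law of $\omega$ and on auxiliary parameters, but never on $n$, on $\beta$ or on the chosen sides.

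A non-crossing set of chords on $q$ points has at most $2q$ elements, and there are at most $16^q$ such sets. Hence, for every function $f\ge0$,
$$\mathbb E\exp\Big(\max_A\sum_{e\in A}f(\omega_e)\Big)\le\Big(16\,\mathbb E[e^{f(\omega)}]^2\Big)^q,\tag{1}$$
where the maximum is over these sets. In particular, by rotational invariance,
$$r_v:=\sum_{e\in T,\ e\ni v}(1+|\omega_e|)\qquad\text{satisfies}\qquad\mathbb E[r_v]\le C .\tag{2}$$

### 1.2 Replacing a window of vertices

Let $V_k$ be the $n$-gon with vertices $k+1,\dots,k+n$, so that $V_0=P_n$. Let $Z_k$ be its partition function, and put $Y_k=\beta^{-1}\log Z_k$. The sequence $(Y_k)$ is stationary. By reflection, $Y_k-Y_0$ and $Y_0-Y_k$ have the same law.

For $1\le k\le n/2$, one goes from $V_0$ to $V_k$ by deleting the *window* $[1,k]$ and adding the *new vertices* $n+1,\dots,n+k$. A chord is *new* if it has a new endpoint. The next lemma is deterministic.

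**Lemma 1.3.** *Let $\mathcal T$ be a non-empty set of configurations of $V_0$. To each $T\in\mathcal T$ associate a set $U\subset(k,n]$ containing $k+1$ and $n$, and a non-crossing set $A$ of new diagonals of $V_k$. Let $F$ be the set of diagonals of $T$ that lie between two consecutive elements of $U$, endpoints allowed. Assume that:*

1. *every diagonal of $T\setminus F$ has both endpoints in $U\cup[1,k]$;*
2. *the endpoints of $A$ that are not new belong to $U$ and cover $U\setminus\{k+1,n\}$;*
3. *in the case of triangulations, $A$ triangulates the polygon with vertex set $U\cup(n,n+k]$.*

*Then $F\cup A$ is a configuration of $V_k$, and*
$$Y_k-Y_0\ \ge\ \frac1\beta\log\pi(\mathcal T)+\pi\Big[\omega(A)-\omega(T\setminus F)-\frac3\beta(\#U+k)\ \Big|\ \mathcal T\Big].\tag{3}$$
*This remains true if $Z_k$ is replaced by any partial sum that contains all the configurations $F\cup A$.*

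*Proof.* The set $F\cup A$ is non-crossing. Suppose that $T$ is a triangulation, and let $u<u'$ be consecutive in $U$ with $u'>u+1$. A diagonal of $T$ with an endpoint in $(u,u')$ belongs to $F$, so it does not cross $\{u,u'\}$. Thus $\{u,u'\}\in F$, and $F$ triangulates the polygon $[u,u']$. It follows that $F\cup A$ is a triangulation.

In both models, $F\cup A$ determines $F$ and $U$. Since $T\setminus F$ is a non-crossing set on $U\cup[1,k]$, at most $16^{\#U+k}$ configurations $T$ have the same image. Therefore
$$Z_k\ge\sum_{T\in\mathcal T}16^{-\#U-k}\,e^{\beta\omega(F)+\beta\omega(A)} .$$
Divide by $Z_0$, apply Jensen's inequality, and use $\log16<3$. ∎

### 1.3 The cost of a window

Let $W_k$ be the total weight of the diagonals of $T$ that meet $[1,k]$. Let $R_k$ be the sum of $1+|\omega_e|$ over the diagonals of $T$ with exactly one endpoint in $[1,k]$. The errors in our estimates will be measured by
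$$\Lambda=\frac1n\,\mathbb E\Big[\sum_{e\in T}|e|\,(1+|\omega_e|)\Big].$$
Given $\varepsilon\in(0,1]$, set $\mathcal K=\{\lceil(1+\varepsilon)^j\rceil:j\ge0\}\cap[1,n/2]$. We say that a family of random variables $(\chi_k)$ is *$a$-small* if
$$\sum_{k\in\mathcal K}\mathbb E\big[(\chi_k-ak)^+\big]\le C(1+\Lambda).$$
The sum of an $a$-small family and an $a'$-small family is $(a+a')$-small.

**Lemma 1.4.** *There is $w\in(0,\omega^*)$ such that, for all $\varepsilon\in(0,1]$ and $c>0$:*

1. *the family $W_k+cR_k-wk$ is $3\varepsilon$-small;*
2. *if $\beta\ge3/\varepsilon$, the family $Y_k-Y_0$ is $4\varepsilon$-small.*

*Moreover, $\mathbb E[(Y_1-Y_0)^+]\le C$ for all $\beta\ge1$.*

*Proof. Step 1: $R_k$ is $a$-small for every $a>0$.* Let $b>0$. The diagonals of span at most $bk$ that contribute to $R_k$ have their endpoints among the at most $4bk+4$ vertices nearest to the two ends of the window. If $b$ is small enough, (1) shows that their contribution has exponential moment at most $Ce^{ak/2}$. It is therefore $a$-small.

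By rotational invariance, the other diagonals contribute on average at most
$$\frac{2k}n\,\mathbb E\Big[\sum_{e\in T,\ |e|>bk}(1+|\omega_e|)\Big].$$
Since $\mathcal K$ grows geometrically, the sum of this bound over $k\in\mathcal K$ is at most $C\Lambda$. This proves the claim. By Jensen's inequality, it also holds for $\pi[R_k]$.

*Step 2: the optimum in a window.* Let $M_k$ be the largest weight of a configuration of the polygon $[1,k]$, with $M_k=0$ for $k\le3$. There is $w\in(0,\omega^*)$ such that $\mathbb P(M_k\le wk)\to1$. If $\omega^*=\infty$, this follows from (1). Otherwise, choose $t_0\in(0,\omega^*)$ with $\mathbb P(\omega>t_0)<16^{-3}$. With probability tending to one, no non-crossing set contains $\lceil k/2\rceil$ chords of weight above $t_0$, so $w=(t_0+\omega^*)/2$ works.

Let $M_k^L$ be the maximum of $\sum(|\omega_e|-L)^+$ over the non-crossing sets on $[1,k]$. Take $\lambda=20/\varepsilon$, and choose $L$ so large that $\mathbb E[e^{\lambda(|\omega|-L)^+}]\le2$. Then (1) gives
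$$\mathbb P\big(M_k^L>\varepsilon k/4+x\big)\le e^{-k/2-\lambda x}\qquad(x\ge0).$$
Truncating the weights at $\pm L$ changes $M_k$ by at most $M_k^L$. The truncated maximum is a convex $\sqrt k$-Lipschitz function of independent variables in $[-L,L]$. By Talagrand's inequality [15], it deviates from its median by more than $x$ with probability at most $4\exp(-x^2/(16L^2k))$. Consequently, if $M_k'$ is a copy of $M_k$, the three families
$$M_k^L,\qquad M_k-wk,\qquad M_k-M_k'$$
are $\varepsilon$-small.

*Step 3: proof of 1.* Consider the diagonals of $T$ with both endpoints in $[1,k]$, other than $\{1,k\}$. They form a dissection of the polygon $[1,k]$. If $T$ is a triangulation, this dissection can be completed to a triangulation by adding at most $R_k$ chords. Indeed, every vertex of $(1,k)$ that is not strictly covered by one of its diagonals sends a diagonal of $T$ out of the window, unless $\{1,k\}\in T$, in which case nothing needs to be added. In both models, we get
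$$W_k\le M_k+M_k^L+(L+1)(R_k+1).\tag{4}$$
The first assertion now follows from Steps 1 and 2.

*Step 4: proof of 2.* We apply Lemma 1.3 to the set of all configurations. Let $U$ consist of $k+1$, $n$, and the endpoints larger than $k$ of the diagonals that meet the window. Then $\#U\le R_k+2$. A diagonal that avoids the window cannot strictly cover a point of $U$, so $\omega(T\setminus F)=W_k$.

Let $A_1$ consist of the diagonals from $n+1$ to $U$, together with $\{n+1,n+k\}$ if $k\ge3$. Let $A$ be the union of $A_1$ and of an optimal configuration on the new vertices. The latter has weight $M_k'$, a copy of $M_k$.

Given the weights in $V_0$, the variable $\pi[\sum_{e\in A_1}|\omega_e|]$ is a linear combination of independent copies of $|\omega|$. Its coefficients lie in $[0,1]$ and sum to at most $\pi[R_k]+2$. It is thus at most $C(1+\pi[R_k])+\zeta_k$, where $\zeta_k\ge0$ and $\mathbb E[e^{\zeta_k}]\le2$. So (3) gives
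$$Y_0-Y_k\le\pi[W_k]-M_k'+\frac{3k}\beta+C(1+\pi[R_k])+\zeta_k .$$
The second assertion follows from (4) and Steps 1 and 2. For the last assertion, take $k=1$ and use $W_1\le R_1=r_1$ together with (2). ∎

## 2. The entropy of a corridor

### 2.1 The entropy bound

By symmetry, we may assume that the two chosen sides are $\{n,1\}$ and $\{s,s+1\}$, with $1\le s\le n/2$. A diagonal $\{a,b\}$ of $V_0$ is *transverse* if $a\le s<b$. The corridor $\Gamma$ is the set of transverse diagonals of $T$.

Let $\mathcal F$ be the $\sigma$-field generated by the weights of the diagonals of $V_0$ that are not transverse. Define
$$p(\gamma)=\mathbb P(\Gamma=\gamma\mid\mathcal F),\qquad I=-\log p(\Gamma),\qquad X=\sum_{e\in\Gamma}|\omega_e| .$$
Thus $\mathbb E[I]$ is the entropy of the corridor when the transverse weights are hidden. We write $\pi(\Gamma)$ for the Gibbs probability of the observed corridor.

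When $s=\lfloor n/2\rfloor$, exactly $2|e|$ of the $n$ rotations of a diagonal $e$ are transverse. In this case,
$$\mathbb E[H]=\frac2n\,\mathbb E\sum_{e\in T}|e|,\qquad\mathbb E[\#(\Gamma\setminus T')]=\frac2n\,\mathbb E\sum_{e\in T\setminus T'}|e|,\qquad 2\Lambda=\mathbb E[H+X].\tag{5}$$

The trivial bound on the entropy is of order $\mathbb E[H]\log n$. The next theorem removes the logarithm.

**Theorem 2.1.**

1. *There are $\beta_0$ and $C$ such that, for all $\beta\ge\beta_0$, all $n$ and $s=\lfloor n/2\rfloor$,*
$$\mathbb E[I]+\mathbb E[X]\le C(1+\mathbb E[H]).$$
2. *Assume that $\omega^*=\infty$. For every $\alpha>0$ there are $\beta_0$ and $C$ such that, for all $\beta\ge\beta_0$ and all $n,s$,*
$$\mathbb P\big(I>C(1+H)\big)\le\alpha.$$

We first note that $I$ controls the weights along the corridor.

**Lemma 2.2.** *For every function $f$ with $c_f:=\log\mathbb E[e^{f(\omega)}]<\infty$,*
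$$\mathbb E\exp\Big(\sum_{e\in\Gamma}f(\omega_e)-c_fH-I\Big)\le1 .$$
*Moreover, $\mathbb E[e^{-I}/\pi(\Gamma)]=1$.*

*Proof.* Write the first expectation as a sum over the possible corridors $\gamma$, and bound $\pi(\gamma)$ by $1$. The transverse weights are independent of $\mathcal F$, so the result is at most $\mathbb E\sum_\gamma p(\gamma)=1$. The second expectation is equal to $\mathbb E\sum_\gamma p(\gamma)$. ∎

### 2.2 Sampling the corridor with new weights

Fix $t\in(0,\omega^*)$ and $\varepsilon\in(0,1]$. We choose $\delta\in(0,\min(\varepsilon/2,1/96)]$ with the following property. If $\ell=\lfloor\delta\log N\rfloor\ge1$, and if $\sigma$ is the largest of $N$ independent sums of $\ell$ weights, then
$$\mathbb E[(t\ell-\sigma)^+]\le\varepsilon\ell .\tag{6}$$
This is possible. Indeed, for small $\delta$,
$$\mathbb P(\sigma<t\ell)\le\big(1-\mathbb P(\omega>t)^\ell\big)^N\le e^{-\sqrt N},\qquad N\ge e^{1/\delta}.$$
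Since $\sigma$ is at least the first of the sums, (6) follows from the Cauchy–Schwarz inequality.

List the endpoints of $\Gamma$, with multiplicity, as $u_1\ge u_2\ge\dots\ge u_{2H}$. The transverse diagonals of $T$ are nested, so this list determines $\Gamma$. We now generate the list in a way that correlates it with the new weights.

Start from $\mathcal F$ and from the independent weights of all new chords. Sample $H$ from its law given $\mathcal F$. Then, for $j=1,\dots,2H$, proceed as follows.

- Let $p_j$ be the conditional law of $u_j$ given $\mathcal F,H,u_1,\dots,u_{j-1}$. Sample $y\in(0,1)$ with density $\#\{u:p_j(u)>y\}$. Put $G_j=\{u:p_j(u)>y\}$ and $N_j=\#G_j$. A uniform element of $G_j$ has law $p_j$.
- Put $m_j=\lfloor\delta\log N_j\rfloor$, unless this would make $m_1+\dots+m_j$ exceed $n/8$, in which case put $m_j=0$. Let $B_j$ be the block of the next $m_j$ unused new vertices, starting from $n+2$.
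- Let $u_j$ be the element $u\in G_j$ that maximizes $\sum_{h\in B_j}\omega_{\{u,h\}}$, and call this maximum $\sigma_j$. If $m_j=0$, choose $u_j$ uniformly in $G_j$ and put $\sigma_j=0$.

The weights attached to $B_j$ have not been examined before step $j$. Hence $u_j$ is uniform on $G_j$, and $\Gamma$ has law $p$ given $\mathcal F$. Finally, sample the transverse weights and $T$ from their conditional law given $(\mathcal F,\Gamma)$, independently of everything else.

In this coupling, the pair formed by $T$ and the weights in $V_0$ has its original law. The pair formed by $\mathcal F$ and the new weights also has its original law. However, the new weights are no longer independent of the transverse ones.

Put $m=\sum_jm_j$, and let $k$ be the smallest element of $\mathcal K$ with $k\ge m+2$. It exists because $m\le n/8$ and $n\ge20$, and it satisfies $k-m\le\varepsilon k+5$. Put
$$m'=\sum_{j:\,u_j\le k}m_j .$$
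Let $\mathcal G$ be the $\sigma$-field generated by the weights in $V_0$, by $H$, and by the $G_j$ and $u_j$.

**Lemma 2.3.** *There is a $\mathcal G$-measurable variable $\xi\ge0$, with $\mathbb E[e^\xi]\le5$, such that*
$$k\ge\frac\delta2I-3H-\xi,\qquad m'\le\varepsilon k+4H+\xi,\qquad-\log\pi(\Gamma)\le I+\xi .\tag{7}$$

*Proof.* Given the past of the construction, the mean of $p_j(u_j)^{-1/2}/N_j$ is at most $\int_0^1y^{-1/2}dy=2$. Since $p(\Gamma)$ is the product of the conditional probability of $H$ and of the $p_j(u_j)$,
$$\mathbb E\Big[e^{I/2}\,8^{-H}\prod_jN_j^{-1}\Big]\le\sum_{h\ge0}4^h8^{-h}=2 .$$

Next, if $\kappa_j$ is a sub-probability measure determined before step $j$, the conditional mean of $N_j\kappa_j(u_j)$ is at most $1$. Given $H$ and an index $i\le2H$, we use $\kappa_i(u)=2^{-u}$, and $\kappa_j(u)=2^{u-u_{j-1}-1}\mathbf 1_{u\le u_{j-1}}$ for $j>i$. This gives
$$\mathbb E\Big[\exp\Big(\sum_{j\ge i}\log N_j-2u_i-2H\Big)\,\Big|\,H\Big]\le1 .$$
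We multiply by $e^{-2H}$ and sum over the $2H$ values of $i$. Together with Lemma 2.2, these bounds provide $\xi\ge0$ with $\mathbb E[e^\xi]\le5$ such that the last inequality in (7) holds, and
$$\frac I2\le\sum_j\log N_j+3H+\xi,\qquad\sum_{j\ge i}\log N_j\le2u_i+4H+\xi\quad\text{for all }i .\tag{8}$$

The bound on $m'$ follows by taking for $i$ the first index with $u_i\le k$.

If the cap $n/8$ was never used, then $m\ge\delta\sum_j\log N_j-2H$. If it was used, then $n<8\delta\sum_j\log N_j$. In that case, the second inequality in (8) gives
$$\sum_j\log N_j\le6n+\xi\le\frac12\sum_j\log N_j+\xi,$$
so that $\sum_j\log N_j\le2\xi$. In both cases $m\ge\delta\sum_j\log N_j-2H-2\delta\xi$. The bound on $k$ now follows from the first inequality in (8). ∎

Let $Y_j^\circ\le Y_j$ be defined as $Y_j$, but summing only over the configurations of $V_j$ that contain no transverse diagonal of $V_0$. It depends only on $\mathcal F$ and on the new weights.

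**Lemma 2.4.** *Assume that $\beta\ge3/\varepsilon$. Let $\mathcal T$ be a $\mathcal G$-measurable set of configurations with corridor $\Gamma$. On the event $\mathcal T\ne\varnothing$,*
$$Y_k^\circ-Y_0\ \ge\ tk+\frac1\beta\log\pi(\mathcal T)-X-\pi[W_k\mid\mathcal T]-\Theta,\tag{9}$$
*where $\Theta\ge0$ and*
$$\mathbb E[\Theta\mid\mathcal G]\le c_1(\varepsilon k+H+\xi+1)+c_2\,\pi[R_k\mid\mathcal T].$$
*Here $c_1\ge1$ depends only on $t$ and on the law of $\omega$, and $c_2$ depends only on the law of $\omega$.*

*Proof.* For $T\in\mathcal T$, let $U$ consist of the vertices larger than $k$ among the following: $k+1,n,s,s+1$, the endpoints of $\Gamma$, and the endpoints of the diagonals that meet the window. Then $\#U\le4+2H+R_k$. A diagonal of $T$ that is not transverse and avoids the window cannot strictly cover a point of $U$. So $F$ consists of exactly these diagonals, and
$$\omega(T\setminus F)\le W_k+X .$$

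Call *planted* the $m-m'$ chords $\{u_j,h\}$ with $u_j>k$ and $h\in B_j$. They are diagonals of $V_k$, because $n+1$ and $n+k$ belong to no block.

A set of chords from $U$ to the new vertices is non-crossing exactly when it can be ordered so that the endpoint in $U$ is non-increasing and the new endpoint is non-decreasing. The planted chords have this property. Extend them, by a deterministic rule, to a maximal such set, and remove the two sides $\{n,n+1\}$ and $\{k+1,n+k\}$. We obtain a set $A$ of $\#U+k-3$ diagonals, which triangulates $U\cup(n,n+k]$. Hence Lemma 1.3 applies, with $Y_k^\circ$ in place of $Y_k$.

We have
$$tk-\omega(A)\le t(k-m+m')+\sum_j(tm_j-\sigma_j)^++\sum_{e\in A\text{ not planted}}|\omega_e| .$$
Let $\Theta$ be the average under $\pi[\,\cdot\mid\mathcal T]$ of the right-hand side plus $3(\#U+k)/\beta$. Then (9) holds.

Given $\mathcal G$, the weights attached to $B_j$ have their original law conditioned on $u_j$ being the maximizer. By symmetry, this conditioning does not change the law of $\sigma_j$. So the conditional mean of $\sum_j(tm_j-\sigma_j)^+$ is at most $\varepsilon m$, by (6).

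Now let $h\in B_j$ and $u\in G_j\setminus\{u_j\}$. Whatever the value of $\omega_{\{u,h\}}$, the vertex $u_j$ wins with probability at most $1/(N_j-1)$. The conditional law of this weight therefore has density at most $N_j/(N_j-1)\le2$ with respect to the law of $\omega$. The weights that were never examined keep their law. Thus $\mathbb E[|\omega_e|\mid\mathcal G]\le2\mathbb E|\omega|$ for every $e\in A$ that is not planted.

There are at most $\#U+k-m+m'$ such diagonals. By (7),
$$k-m+m'\le2\varepsilon k+4H+\xi+5 .$$
Since $3k/\beta\le\varepsilon k$, the lemma follows with $c_2=2\mathbb E|\omega|+3$. ∎

### 2.3 Proof of Theorem 2.1

*Proof of part 1.* Fix $t\in(w,\omega^*)$, with $w$ as in Lemma 1.4. Then fix $\varepsilon$ so small that
$$c_3:=t-w-(c_1+7)\varepsilon>0,$$
and choose $\delta$ as in Section 2.2. Assume that $\beta\ge3/\varepsilon$.

The variables $\max_{j\in\mathcal K}(Y_j^\circ-4\varepsilon j)$ and $Y_0$ each have the same law in the coupling as in the original model. The second part of Lemma 1.4 therefore gives
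$$\mathbb E[Y_k^\circ-Y_0]\le4\varepsilon\,\mathbb E[k]+C(1+\Lambda).$$

Apply Lemma 2.4 to the set $\mathcal T$ of all configurations with corridor $\Gamma$. Then $\pi[\,\cdot\mid\mathcal T]$ is the conditional expectation given $\mathcal G$. By the first part of Lemma 1.4,
$$\mathbb E[W_k+c_2R_k]\le(w+3\varepsilon)\,\mathbb E[k]+C(1+\Lambda).$$
Take expectations in (9), and use (5) and (7). We obtain
$$c_3\,\mathbb E[k]\le\frac1\beta\mathbb E[I]+C(1+\Lambda),\qquad\mathbb E[k]\ge\frac\delta2\mathbb E[I]-C(1+\Lambda).$$
If also $\beta\ge4/(c_3\delta)$, it follows that
$$\mathbb E[I]\le C_0\big(1+\mathbb E[H]+\mathbb E[X]\big)$$
for some constant $C_0$. On the other hand, Lemma 2.2 with $f(x)=2C_0|x|$ and Jensen's inequality give
$$2C_0\,\mathbb E[X]\le\mathbb E[I]+C\,\mathbb E[H].$$
These two inequalities imply the result. ∎

*Proof of part 2.* We may assume that $\alpha<1$, and it suffices to bound the probability by $5\alpha$. Extend $(r_v)$ periodically, and put $r^*=\sup_{j\ge1}j^{-1}(r_1+\dots+r_j)$.

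The sequences $(r_v)$ and $((Y_{j+1}-Y_j)^+)$ are stationary. Their means are bounded, by (2) and Lemma 1.4. The maximal ergodic inequality gives a constant $K$, independent of $n$ and $\beta$, such that in the original model
$$\mathbb P(r^*>K)\le\frac\alpha2,\qquad\mathbb P\Big(\sup_{j\ge1}(Y_j-Kj)>Y_0\Big)\le\alpha^2 .$$
Since $\omega^*=\infty$, we may take
$$t=2K+2+\frac{1+c_2K}\alpha .$$
We then take $\varepsilon=1/c_1$, choose $\delta$ as before, and assume that $\beta\ge\max(3/\varepsilon,4/\delta)$.

Let $S=\max_{j\in\mathcal K}(Y_j^\circ-Kj)$. We claim that $\mathbb P(S>Y_0)\le2\alpha$ in the coupling. In the original model, $S$ and $Y_0$ are independent given $\mathcal F$. Let $a$ be the conditional probability of $\{S>Y_0\}$ in that model, so that $\mathbb E[a]\le\alpha^2$. Choose an $\mathcal F$-measurable quantile $y$ with
$$\mathbb P(Y_0<y\mid\mathcal F)\le\sqrt a\le\mathbb P(Y_0\le y\mid\mathcal F),$$
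taking the conditional essential infimum if $a=0$. Independence implies that $\mathbb P(S>y\mid\mathcal F)\le\sqrt a$. These conditional marginals are unchanged in the coupling, and
$$\{S>Y_0\}\subset\{S>y\}\cup\{Y_0<y\}.$$
The claim follows, since $\mathbb E[\sqrt a]\le\alpha$.

Now let $\mathcal T$ be the set of configurations with corridor $\Gamma$ and $r^*\le K$. On this set, both $W_k$ and $R_k$ are at most $Kk$. By the claim, Markov's inequality and Lemmas 2.2–2.4, the following bounds hold together with probability at least $1-5\alpha$:
$$Y_k^\circ-Y_0\le Kk,\qquad\pi(\mathcal T)\ge\tfrac12\pi(\Gamma),$$
$$\Theta\le\frac{(1+c_2K)k+c_1(H+\xi+1)}\alpha,\qquad\xi\le C,\qquad\frac4\delta X\le I+C(1+H).$$
Insert them in (9). By the choice of $t$ and by (7),
$$\delta I-C(1+H)\le2k\le\frac I\beta+\frac\delta4I+C(1+H).$$
Since $\beta\ge4/\delta$, this gives $I\le C(1+H)$. ∎

## 3. Freezing and its consequences

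### 3.1 Proof of Theorems 1.1 and 1.2

We first show that a diagonal whose weight is not extreme is almost frozen.

**Lemma 3.1.** *For every $t<\omega^*$ there is a function $\eta_t$, with $\eta_t(\beta)\to0$ as $\beta\to\infty$, such that for all $n,s$ and every function $g\ge0$,*
$$\mathbb E\big[g(H)\,\#\{e\in\Gamma\setminus T':\omega_e\le t\}\big]\le\eta_t(\beta)\,\mathbb E[g(H)H].$$

*Proof.* Fix a transverse diagonal $e$, and condition on all the other weights. Then $\pi(e)=\varphi(\omega_e)$, where
$$\varphi(z)=\frac1{1+e^{-\beta(z-x)}}$$
for some threshold $x\in\mathbb R$. The law $\pi(\,\cdot\mid e\in T)$ does not depend on $\omega_e$. It is thus enough to show that
$$\frac{\mathbb E[\varphi(\omega)(1-\varphi(\omega))\mathbf 1_{\omega\le t}]}{\mathbb E[\varphi(\omega)]}\xrightarrow[\beta\to\infty]{}0\qquad\text{uniformly in }x.$$

Choose $t'\in(t,\omega^*)$, and put $q=\mathbb P(\omega>t')$. If $x\le t'$, the denominator is at least $q/2$. The numerator is at most $\sup_x\mathbb E[e^{-\beta|\omega-x|}]$, which tends to $0$ because $\omega$ has no atoms.

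If $x>t'$, the numerator is at most $e^{-\beta(x-t)}$ and the denominator is at least $\frac q2e^{-\beta(x-t')}$. The ratio is then at most $2q^{-1}e^{-\beta(t'-t)}$. ∎

Put $\lambda_t=-\log\mathbb P(\omega>t)$, which tends to infinity as $t\uparrow\omega^*$. Lemma 2.2 with $f=\lambda_t\mathbf 1_{(t,\infty)}$ gives
$$\#\{e\in\Gamma:\omega_e>t\}\le\frac{I+H+\zeta}{\lambda_t},\qquad\text{where }\zeta\ge0\text{ and }\mathbb E[\zeta]\le1.\tag{10}$$

*Proof of Theorem 1.1.* Take $s=\lfloor n/2\rfloor$. By Lemma 3.1, (10) and the first part of Theorem 2.1, for $\beta\ge\beta_0$,
$$\mathbb E[\#(\Gamma\setminus T')]\le\Big(\eta_t(\beta)+\frac C{\lambda_t}\Big)(1+\mathbb E[H]).$$
Let $\beta\to\infty$ and then $t\uparrow\omega^*$. The result follows from (5), because the length of a diagonal is comparable to $|e|/n$.

For Gaussian weights, integration by parts gives $\mathbb E[\omega_e\pi(e)]=\beta\,\mathbb E[\pi(e)(1-\pi(e))]$. Summing over the transverse diagonals,
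$$\beta\,\mathbb E[\#(\Gamma\setminus T')]=\mathbb E[\omega(\Gamma)]\le\mathbb E[X]\le C(1+\mathbb E[H]).$$
The range $\beta<\beta_0$ is covered by increasing $C$. ∎

*Proof of Theorem 1.2.* Fix $\alpha>0$. Use Lemma 3.1 with $g(H)=1/(1+H)$, together with (10) and the second part of Theorem 2.1. For all large $\beta$, uniformly in $n$ and $s$,
$$\mathbb E\left[\frac{\#(\Gamma\setminus T')}{1+H}\right]\le\eta_t(\beta)+\alpha+\frac{C}{\lambda_t},$$
where $C$ depends on $\alpha$ but not on $t$. Let $\beta\to\infty$, then $t\to\infty$, and finally $\alpha\to0$. ∎

### 3.2 Applications

**The frozen dissection.** Let $\Phi=\{e:\pi(e)>1/2\}$. Two crossing diagonals cannot both belong to $\Phi$, so $\Phi$ is a dissection, and it is determined by the weights. Since $\min(x,1-x)\le2x(1-x)$ on $[0,1]$, Theorem 1.1 gives the following.

**Corollary 3.2.** *For every $n$, we have $\mathbb E\,\|T\triangle\Phi\|\le2\eta(\beta)(1+\mathbb E\,\|T\|)$.*

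**Locking of the exponents.** Every triangulation satisfies $\|T\|\ge c\log n$. To see this, root the dual tree at a triangle that contains the centre. Then $\sum_{e\in T}|e|$ is the sum of the depths of the $n$ sides in a forest of three binary trees, so it is at least $n\log_2(n/3)$. The diagonals of bounded span have bounded total length, so Theorem 1.1 is indeed a statement about long diagonals.

**Corollary 3.3.** *For triangulations and all sufficiently large $\beta$, we have $\mathbb E\,\|T\cap T'\|\ge\frac12\mathbb E\,\|T\|\ge c\log n$ for all large $n$. If moreover*
$$\mathbb E[\pi(e)]=|e|^{-\rho+o(1)}\qquad\text{and}\qquad\mathbb E[\pi(e)^2]=|e|^{-\theta+o(1)}$$
*as $|e|\to\infty$, uniformly in $n$, then $\theta=\rho\le2$.*

*Proof.* The first statement follows from Theorem 1.1 and the lower bound on $\|T\|$. Under the assumption, the two expected lengths are comparable to $\sum_{\ell\le n/2}\ell^{1-\rho+o(1)}$ and $\sum_{\ell\le n/2}\ell^{1-\theta+o(1)}$. Both diverge, so $\rho\le2$ and $\theta\le2$. The two sums are then $n^{2-\rho+o(1)}$ and $n^{2-\theta+o(1)}$. They are comparable, so $\theta=\rho$. ∎

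**Failure of the Brownian limit.** Let $\mathbf e$ be the normalized Brownian excursion, and take $s=\lfloor n/2\rfloor$. For uniform dissections, $H/\sqrt n$ converges in distribution to a multiple of $\mathbf e(1/2)$ [8].

**Corollary 3.4.** *Assume that $\omega^*=\infty$ and that $\beta$ is sufficiently large. There is no sequence $a_n>0$ such that the law of $H/a_n$ under $\pi$ converges in probability to the law of $\mathbf e(1/2)$.*

*Proof.* Such a sequence would tend to infinity, since $H$ is an integer and the limit has no atoms. Let $\Gamma'$ be the corridor of $T'$, and put $H'=\#\Gamma'$. Then $(H,H')/a_n$ would converge in distribution to a pair $(\chi,\chi')$ of independent copies of $\mathbf e(1/2)$. But $|H-H'|\le\#(\Gamma\setminus T')+\#(\Gamma'\setminus T)$, so Theorem 1.2 would give
$$\mathbb E\left[\frac{|\chi-\chi'|}{\chi+\chi'}\right]\le2\eta(\beta).$$
The left-hand side is a positive absolute constant, so this fails for large $\beta$. ∎

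**The optimal configuration.** The constant in the first part of Theorem 2.1 does not depend on $\beta$. Letting $\beta\to\infty$ for fixed $n$ and using (5), we obtain a result at zero temperature.

**Corollary 3.5.** *The configuration $T_\infty$ of maximal weight satisfies*
$$\mathbb E\sum_{e\in T_\infty}\|e\|\,|\omega_e|\le C\big(1+\mathbb E\,\|T_\infty\|\big).$$

Thus, when diagonals are counted in proportion to their length, the optimal triangulation uses weights of order one. For Gaussian weights, the best available long diagonals have weights of order $\sqrt{\log n}$.

Theorems 1.1 and 1.2 add up the contributions of all scales, and we have not isolated the macroscopic one. We expect that it freezes as well.

**Conjecture 3.6.** With $\mathrm d_{\mathrm{Haus}}$ the Hausdorff distance between the unions of the sides and diagonals,
$$\lim_{\beta\to\infty}\ \limsup_{n\to\infty}\ \mathbb E\big[\mathrm d_{\mathrm{Haus}}(T,T')\big]=0 .$$
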